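\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fI}{\mathfrak{I}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cadlag}{c\`adl\`ag}

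\title{On Degenerate Linear Stochastic Evolution Equations with Jumps:
A Proof by Spectral Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of J.-M. Leahy and R. Mikulevi\v{c}ius
on existence, uniqueness, and moment estimates for degenerate linear
stochastic evolution equations with jumps in a Hilbert scale. The equation is
truncated by the spectral projections of the scale and solved by the
contraction principle. A single weak limit then yields the solution together
with all of its second-moment estimates. No viscosity is added, and we use
neither the variational theory of coercive equations nor It\^o's formula in a
triple of spaces. The proof also shows that the basic assumption already makes
the solution weakly \cadlag{} in the space of the initial condition.
\end{abstract}

\tableofcontents

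\section{Introduction}

Fix $T>0$ and a probability space $(\Omega,\cF,\Prob)$ carrying a complete
right-continuous filtration $(\cF_t)_{t\le T}$. This note concerns the equation
\begin{equation}\label{eq:SES}
du_t=(\cL_tu_t+f_t)\,dV_t+(\cM_tu_{t-}+g_t)\,dM_t,\quad t\le T,
\qquad u_0=\varphi,
\end{equation}
in a Hilbert scale $(H^s)_{s\in\mathbf R}$. The clock $V$ is continuous and
non-decreasing, the cylindrical martingale $M$ may jump, and the random linear
operators $\cL$ and $\cM$ have orders $2\mu$ and $\mu$. The equation is called
degenerate because its energy inequality has no coercive term, so that no gain
of regularity can be expected.

In Theorem 2.4 of \cite{LM15}, J.-M. Leahy and R. Mikulevi\v{c}ius proved that
\eqref{eq:SES} has a unique solution, with moment bounds in $H^\alpha$, if the
energy inequality holds in $H^0$ and in $H^\alpha$ for some $\alpha\ge\mu$.
They add a small viscosity and solve the resulting equation by the theory of
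I. Gy\"ongy \cite{Gy82}, which rests on the It\^o formula of I. Gy\"ongy and
N.V. Krylov \cite{GK81}. They then prove that the approximations form a Cauchy
sequence, identify the limit separately for $\alpha>\mu$ and $\alpha=\mu$, and
transfer the estimates to it.

Here we prove the whole theorem directly. Write \eqref{eq:SES} as $u=\Phi(u)$,
and let $P_n$ be the spectral projections of the generator of the scale. The
equation $u^n=P_n\Phi(u^n)$ has bounded coefficients, and its solution obeys
the original energy inequality, since $P_n$ is orthogonal in every $H^s$. For
$j\le n$ we have the exact identity
\[
P_ju^n=P_j\Phi(u^n).
\]
The map $P_j\Phi$ is affine and continuous with values in a space of \cadlag{}
processes normed by the supremum in time. Hence weak convergence of $u^n$ in
$L^2(dV_td\Prob)$ gives weak convergence of $P_ju^n$ in that space. This
identifies the limit and carries all second-moment bounds over to it at once.
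The regularity of the paths is read off at the end from the tail bound for
$I-P_j$. One energy lemma serves for the contraction, the estimates, and
uniqueness.

The ingredients have a long history. Galerkin approximation followed by a weak
limit is the method of \'E. Pardoux \cite{Pa75} and of N.V. Krylov and
B.L. Rozovski\u{\i} \cite{KR79} for coercive equations, and truncation in
frequency is the familiar Friedrichs method for deterministic ones. Degenerate
equations with continuous noise were solved by vanishing viscosity in
\cite{KR82} and in Chapter 3 of \cite{Ro90}; see also \cite{GGK15}. For
integro-differential equations, K. Dareiotis \cite{Da14} obtained results close
to those of \cite{LM15} independently. He too starts from \cite{Gy82}, and he
passes to the limit by weak convergence and convex combinations, following
\cite{KR82}. An $L_p$-theory is given by I. Gy\"ongy and S. Wu \cite{GW19}.

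The works nearest to ours in method deal with Brownian noise. L. Gawarecki,
V. Mandrekar, and B. Rajeev \cite{GMR08} solve non-coercive linear equations
under monotonicity inequalities in the dual of a multi-Hilbertian space.
S.V. Lototsky \cite{Lo02} studies eigenfunction Galerkin approximations of
dissipative equations, taking existence from \cite{Ro90}. H. Tang and
F.-Y. Wang \cite{TW22} solve non-linear singular equations by regularizing the
coefficients. Our uniqueness argument borrows the idea of N.V. Krylov
\cite{Kr13} of smoothing a process before applying It\^o's formula. Moments of
order less than two come, as in \cite{LM15}, from the inequality of E. Lenglart
\cite{Le77}. What we add is the observation that, arranged as above, these
ideas give the full theorem with jumps and with no input from the coercive
theory.

Section \ref{sec:not} fixes the notation, Section \ref{sec:main} states the
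theorem, and Section \ref{sec:proof} proves it. Two classical inequalities are
recorded in Section \ref{sec:app}. The application to integro-differential
equations in Section 3 of \cite{LM15} consists in checking the hypotheses of
the theorem for particular operators, and we do not revisit it.

\section{Degenerate linear stochastic evolution equations}

\subsection{Basic notation and definitions}\label{sec:not}

Hilbert spaces are real and separable. The process $V$ is adapted, continuous,
and non-decreasing, with $0\le V\le C$ for a constant $C$. The abbreviation
``a.e.'' refers to the measure $dV_td\Prob$, and $\cT$ is the set of stopping
times $\tau\le T$. We write $dX\le dY$ if $Y-X$ is almost surely
non-decreasing. The time variable is often suppressed, and $N$ stands for
constants that depend only on $C$ and on the constants $L,K$ introduced below.

The scale is generated by a self-adjoint operator $\Lambda\ge I$ in $H^0$. Thus
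$H^s$ has inner product $(x,y)_s=(\Lambda^sx,\Lambda^sy)_0$ and norm
$|\cdot|_s$; it is the domain of $\Lambda^s$ for $s\ge0$ and the completion of
$H^0$ for $s<0$. (Remark \ref{rem:scale} compares this with the description in
\cite{LM15}.) We set $|x|_s=\infty$ if $x\notin H^s$. The operators
\[
P_n=\one_{[1,n]}(\Lambda),\qquad n\in\mathbf N,
\]
commute with the powers of $\Lambda$, are orthogonal projections in every
$H^s$, and converge strongly to $I$ there. They may have infinite rank. By the
spectral theorem, $P_jP_n=P_j$ for $j\le n$, and for $r\le s$,
\begin{equation}\label{eq:P}
|x|_r\le|x|_s,\qquad |P_nx|_s\le n^{s-r}|x|_r,\qquad
|x-P_nx|_r\le n^{r-s}|x|_s,\qquad |P_nx|_s\uparrow|x|_s .
\end{equation}
With $\mu\in(0,1]$ fixed, we put
\[
\langle x,y\rangle_\lambda=(\Lambda^\mu x,\Lambda^{-\mu}y)_\lambda,
\qquad x\in H^{\lambda+\mu},\ y\in H^{\lambda-\mu}.
\]
This equals $(x,y)_\lambda$ when $y\in H^\lambda$.

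The noise $M$ is a cylindrical locally square integrable martingale with
covariance $Q_t\,dV_t$ in the sense of \cite{MR99}, and $\cH_t^*$ denotes the
associated random Hilbert space of scalar integrands. An integrand with values
in $H^s$ is a predictable family of Hilbert--Schmidt operators
$b_t\in L_2(\cH_t^*,H^s)$; in \cite{LM15} the adjoints of these operators are
used instead. We write $\|\cdot\|_s$ and $(\cdot,\cdot)_s$ for the
Hilbert--Schmidt norm and inner product, and $\|\cdot\|$ for the norm of a
scalar integrand. Only the following standard properties of the integral
$\fI(b)=\int_0^\cdot b\,dM$ are needed.
\begin{itemize}
\item If $\int_0^T\|b\|_s^2\,dV<\infty$ a.s., then $\fI(b)$ is a \cadlag{}
locally square integrable martingale in $H^s$ starting from zero. The integral
is linear in $b$ and commutes with bounded operators.
\item Let $[\cdot,\cdot]_s$ be the quadratic covariation in $H^s$, that is, the
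sum of the covariations of the coordinates in any orthonormal basis. If
$\E\int_0^T(\|b\|_s^2+\|b'\|_s^2)\,dV<\infty$, then for bounded predictable
$\chi$,
\begin{equation}\label{eq:comp}
\E\int_0^T\chi\,d[\fI(b),\fI(b')]_s=\E\int_0^T\chi\,(b,b')_s\,dV .
\end{equation}
\item If $z$ is adapted and \cadlag{} in $H^s$, then
$m=\int_0^\cdot(z_-,d\fI(b))_s$ satisfies
$d\langle m\rangle\le|z|_s^2\|b\|_s^2\,dV$. For a scalar integrand $G$, we have
$d\langle\fI(G)\rangle=\|G\|^2dV$.
\end{itemize}

Let $\bL^s$ and $\bS^s$ be the spaces of predictable and of adapted \cadlag{}
processes in $H^s$, respectively, for which the norms
\[
|v|_{\bL^s}=\Big(\E\int_0^T|v|_s^2\,dV\Big)^{1/2},\qquad
|v|_{\bS^s}=\Big(\E\sup_{t\le T}|v_t|_s^2\Big)^{1/2}
\]
are finite. Since $V$ is continuous, a \cadlag{} process $v$ equals $v_-$ a.e.,
and we regard it as an element of $\bL^s$ through $v_-$. This gives a bounded
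linear map $\bS^s\to\bL^s$. Finally, $\cW^{\lambda,\mu}$ consists of the
adapted \cadlag{} processes $v$ in $H^\lambda$ with
$\E\int_0^T|v|_{\lambda+\mu}^2dV<\infty$.

\subsection{Main results}\label{sec:main}

We are given linear maps $\cL_t:H^\mu\to H^{-\mu}$ and
$\cM_t:H^\mu\to L_2(\cH_t^*,H^0)$. The processes $f$ and $\cL x$ are
progressively measurable and the integrands $g$ and $\cM x$ are predictable,
for each $x\in H^\mu$. The initial value $\varphi$ is $\cF_0$-measurable.

\begin{assumption}[$\lambda,\mu$]\label{asm:main}
For some constants $L,K>0$ and some progressively measurable $\bar f\ge0$ with
$\E\int_0^T\bar f\,dV<\infty$, the following hold a.e., for all
$x\in H^{\lambda+\mu}$:
\begin{enumerate}[(i)]
\item $2\langle x,\cL x\rangle_\lambda+\|\cM x\|_\lambda^2\le L|x|_\lambda^2$
and
$2\langle x,\cL x+f\rangle_\lambda+\|\cM x+g\|_\lambda^2
\le L|x|_\lambda^2+\bar f$;
\item $|\cL x|_{\lambda-\mu}\le K|x|_{\lambda+\mu}$ and
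$\|\cM x\|_\lambda\le K|x|_{\lambda+\mu}$;
\item $|f|_{\lambda-\mu}^2+\|g\|_\lambda^2\le\bar f$.
\end{enumerate}
\end{assumption}

\begin{definition}
A solution of \eqref{eq:SES} is a process $u\in\cW^{0,\mu}$ for which, almost
surely, the following equality holds in $H^{-\mu}$ for every $t\le T$:
\[
u_t=\varphi+\int_0^t(\cL u+f)\,dV+\int_0^t(\cM u_-+g)\,dM .
\]
\end{definition}

The second assumption serves only to bound the second moment of
$\sup_t|u_t|_\alpha$. For $v\in\cW^{\lambda,\mu}$, put $\fM(v)=\fI(\cM v_-)$.

\begin{assumption}[$\lambda,\mu$]\label{asm:spec}
There are a constant $L>0$, a predictable $\bar g\ge0$ with
$\E\int_0^T\bar g^2dV<\infty$, and increasing adapted processes $A,B$ with
$dA\,d\Prob\le L\,dVd\Prob$ and $dB\,d\Prob\le\bar g\,dVd\Prob$ on the
predictable sigma-algebra, such that for every $v\in\cW^{\lambda,\mu}$:
\begin{enumerate}[(i)]
\item for some scalar integrand $G(v)$ with $\|G(v)\|\le L|v_-|_\lambda^2$ a.e.,
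\[
2\langle v,\cL v\rangle_\lambda\,dV+d[\fM(v)]_\lambda+2(v_-,d\fM(v))_\lambda
\le|v_-|_\lambda^2\,dA+G(v)\,dM;
\]
\item for some scalar integrand $\bar G(v)$ with
$\|\bar G(v)\|\le L|v_-|_\lambda\,\bar g$ a.e.,
\[
2\,d[\fM(v),\fI(g)]_\lambda+2(v_-,d\fI(g))_\lambda
\le|v_-|_\lambda\,dB+\bar G(v)\,dM .
\]
\end{enumerate}
\end{assumption}

From now on, $L$ and $K$ are common to all the assumptions in force, $\bar f$
is the process of Assumption \ref{asm:main}$(\alpha,\mu)$, and
\[
\xi_t=|\varphi|_\alpha^2+\int_0^t\bar f\,dV,\qquad N_0=e^{(L+1)C}.
\]

\begin{theorem}\label{th:main}
Suppose that $0<\mu\le1$, $\alpha\ge\mu$, $\E|\varphi|_\alpha^2<\infty$, and
that Assumption \ref{asm:main}$(\lambda,\mu)$ is satisfied for $\lambda=0$ and
$\lambda=\alpha$.
\begin{enumerate}[(i)]
\item Equation \eqref{eq:SES} has exactly one solution $u$. It is strongly
\cadlag{} in $H^{\alpha'}$ for every $\alpha'<\alpha$ and weakly \cadlag{} in
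$H^\alpha$. With $N=N(L,K,C)$,
\begin{equation}\label{eq:est1}
\E\sup_{t\le T}|u_t|_{\alpha-\mu}^2+\sup_{\tau\in\cT}\E|u_\tau|_\alpha^2
+\E\int_0^T|u|_\alpha^2\,dV\le N\,\E\xi_T,
\end{equation}
and for $0<p<2$,
\begin{equation}\label{eq:estp}
\E\sup_{t\le T}|u_t|_\alpha^p\le\frac{4-p}{2-p}\,N_0^{p/2}\,\E\xi_T^{p/2}.
\end{equation}
\item If Assumption \ref{asm:spec}$(\alpha,\mu)$ is satisfied as well, then
with $N=N(L,K,C)$,
\begin{equation}\label{eq:est2}
\E\sup_{t\le T}|u_t|_\alpha^2\le N\,\E\Big[\xi_T+\int_0^T\bar g^2\,dV\Big].
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
This contains Theorem 2.4 of \cite{LM15}. There, \eqref{eq:estp} is stated for
the weaker norms $|\cdot|_{\alpha'}$, $\alpha'<\alpha$; the weak \cadlag{}
property belongs to part (ii); and Assumption \ref{asm:spec} is required for
$\lambda=0$ too. Also, the first term in Assumption \ref{asm:spec}(i) is
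printed there without the factor $2$. That version implies ours, with $A+LV/2$
in place of $A$ and $3L/2$ in place of $L$, because
$\langle v,\cL v\rangle_\lambda\le\frac L2|v|_\lambda^2$ by Assumption
\ref{asm:main}(i).
\end{remark}

\subsection{Proof of Theorem \ref{th:main}}\label{sec:proof}

The hypotheses of the theorem are in force throughout. For $v\in\bL^\mu$, set
\[
\Phi(v)=\varphi+\int_0^\cdot(\cL v+f)\,dV+\fI(\cM v+g).
\]
By Assumption \ref{asm:main}$(0,\mu)$(ii)--(iii) and the inequalities of
Cauchy--Schwarz and Doob, $\Phi$ is a continuous affine map from $\bL^\mu$ to
$\bS^{-\mu}$. By \eqref{eq:P}, $P_n\Phi$ is then a continuous affine map from
$\bL^\mu$ to every $\bS^s$. We must solve $u=\Phi(u)$, and we first solve
\begin{equation}\label{eq:trunc}
u^n=P_n\Phi(u^n).
\end{equation}

\begin{lemma}\label{lem:energy}
Let $w=w_0+\int_0^\cdot a\,dV+Y$ with $Y=\fI(b)$, where $w_0$ is
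$\cF_0$-measurable, $a$ is progressively measurable, and
$\E\big[|w_0|_\lambda^2+\int_0^T(|a|_{\lambda-\mu}^2+\|b\|_\lambda^2)\,dV\big]
<\infty$. Then $z=P_nw$ satisfies
\begin{equation}\label{eq:path}
d|z|_\lambda^2\le2\langle z,a\rangle_\lambda\,dV+d[Y]_\lambda
+2(z_-,dY)_\lambda ,
\end{equation}
and for all $\beta\ge0$, $\tau\in\cT$, and $F\in\cF_0$,
\begin{equation}\label{eq:mean}
\E\one_F\Big[e^{-\beta V_\tau}|z_\tau|_\lambda^2+\int_0^\tau e^{-\beta V}
\big(\beta|z|_\lambda^2-2\langle z,a\rangle_\lambda-\|b\|_\lambda^2\big)dV\Big]
\le\E\one_F|w_0|_\lambda^2 .
\end{equation}
\end{lemma}

\begin{proof}
The process $z=P_nw_0+\int_0^\cdot P_na\,dV+P_nY$ is a semimartingale in the
single Hilbert space $H^\lambda$, and $z\in\bS^\lambda$. Ordinary integration
by parts (see \cite{Me82}) gives
\[
d|z|_\lambda^2=2(z,P_na)_\lambda\,dV+2(z_-,dP_nY)_\lambda+d[P_nY]_\lambda .
\]
Since $P_n$ is an orthogonal projection and $P_nz=z$, we may drop $P_n$ from
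the first two terms, and $[Y]_\lambda=[P_nY]_\lambda+[Y-P_nY]_\lambda$. This
proves \eqref{eq:path}. Now insert \eqref{eq:path} in
$d(e^{-\beta V}|z|_\lambda^2)
=e^{-\beta V}(d|z|_\lambda^2-\beta|z|_\lambda^2\,dV)$, integrate up to $\tau$,
multiply by $\one_F$, and take expectations using \eqref{eq:comp}. The
stochastic integral has mean zero by Lemma \ref{lem:max}(ii).
\end{proof}

\begin{lemma}\label{lem:approx}
For every $n$, equation \eqref{eq:trunc} has a solution $u^n$ that belongs to
all the spaces $\bS^s$.
\begin{enumerate}[(i)]
\item It satisfies \eqref{eq:est1} with $N$ independent of $n$, and
\begin{equation}\label{eq:dom}
\E\one_F|u^n_\tau|_\alpha^2\le N_0\,\E\one_F\xi_\tau,
\qquad\tau\in\cT,\ F\in\cF_0 .
\end{equation}
\item Under Assumption \ref{asm:spec}$(\alpha,\mu)$, it satisfies
\eqref{eq:est2} with $N$ independent of $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The closed subspace $P_n\bL^0$ of $\bL^0$ lies in $\bL^\mu$, and $P_n\Phi$ maps
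it into itself. For $v,v'$ in this subspace, put $y=v-v'$ and
$z=P_n(\Phi(v)-\Phi(v'))$. With $\kappa=(K+K^2)n^{2\mu}$, Assumption
\ref{asm:main}$(0,\mu)$(ii) and \eqref{eq:P} give
\[
2\langle z,\cL y\rangle_0+\|\cM y\|_0^2\le\kappa\big(|z|_0^2+|y|_0^2\big).
\]
So \eqref{eq:mean} with $\lambda=0$ and $\beta=3\kappa$ yields
\[
\E\int_0^Te^{-\beta V}|z|_0^2\,dV\le\tfrac12\,\E\int_0^Te^{-\beta V}|y|_0^2\,dV .
\]
Thus $P_n\Phi$ is a contraction in an equivalent norm. If $v$ is its fixed
point, then $u^n=P_n\Phi(v)$ solves \eqref{eq:trunc} and lies in every $\bS^s$.

In the rest of this proof we write $u=u^n$. For every $\lambda\le\alpha$, Lemma
\ref{lem:energy} applies to $w=\Phi(u)$, with $z=u$, $a=\cL u+f$, and
$b=\cM u_-+g$.

(i) By Assumption \ref{asm:main}$(\alpha,\mu)$(i), the quantity
\[
D(x)=L|x|_\alpha^2+\bar f-2\langle x,\cL x+f\rangle_\alpha-\|\cM x+g\|_\alpha^2
\]
is a.e.\ non-negative on $H^{\alpha+\mu}$. For $\lambda=\alpha$ and
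$\beta=L+1$, the integrand in \eqref{eq:mean} is
$e^{-\beta V}(|u|_\alpha^2+D(u)-\bar f)$. Therefore
\begin{equation}\label{eq:basic}
\E\one_F\Big[|u_\tau|_\alpha^2+\int_0^\tau\big(|u|_\alpha^2+D(u)\big)dV\Big]
\le N_0\,\E\one_F\xi_\tau .
\end{equation}
This proves \eqref{eq:dom} and bounds the last two terms in \eqref{eq:est1}.

For the first term, let $\gamma=\alpha-\mu\in[0,\alpha]$. The bounds of
Assumption \ref{asm:main}(ii) hold for $\lambda=0$ and $\lambda=\alpha$, hence
for $\lambda=\gamma$ by interpolation (Lemma \ref{lem:heinz}). So
$|a|_{\gamma-\mu}$ and $\|b\|_\gamma$ are both at most
$h=K|u|_\alpha+\bar f^{1/2}$ a.e. By \eqref{eq:path},
\[
|u_t|_\gamma^2\le\zeta+2\int_0^t(u_-,dY)_\gamma,\qquad
\zeta=|\varphi|_\alpha^2+2\int_0^T|u|_\alpha h\,dV+\int_0^Td[Y]_\gamma .
\]
By \eqref{eq:basic} and \eqref{eq:comp}, $\E\int_0^Th^2dV$ and $\E\zeta$ are at
most $N\E\xi_T$. Lemma \ref{lem:max}(ii), applied with $2h$ in place of $h$,
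gives $\E\sup_t|u_t|_\gamma^2\le N\E\xi_T$.

(ii) Note that $\pm u\in\cW^{\alpha,\mu}$. Substitute $Y=\fM(u)+\fI(g)$ in
\eqref{eq:path} with $\lambda=\alpha$, and apply both parts of Assumption
\ref{asm:spec} to $v=u$. We obtain
$|u_t|_\alpha^2\le\zeta+\fI_t(G(u)+\bar G(u))$, where now
\[
\zeta=|\varphi|_\alpha^2+\int_0^T\Big(d[\fI(g)]_\alpha+|u_-|_\alpha^2\,dA
+|u_-|_\alpha\,dB\Big)+2\int_0^T\langle u,f\rangle_\alpha^+\,dV .
\]
Since $\|G(u)+\bar G(u)\|\le|u|_\alpha\,L(|u|_\alpha+\bar g)$ a.e., Lemma
\ref{lem:max}(ii) and \eqref{eq:basic} reduce \eqref{eq:est2} to the bound
$\E\zeta\le N\E[\xi_T+\int_0^T\bar g^2dV]$. For every term of $\zeta$ but the
last, this bound follows from \eqref{eq:comp}, \eqref{eq:basic}, and the
conditions on $A$ and $B$.

The last term needs an argument, because $f$ is only in $H^{\alpha-\mu}$. Put
$c=(\cM u_-,g)_\alpha$. The function $\theta\mapsto D(\theta u)$ is a quadratic
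polynomial with linear coefficient $-2\langle u,f\rangle_\alpha-2c$, so a.e.
\begin{equation}\label{eq:f}
2\langle u,f\rangle_\alpha+2c=D(u)-4D(u/2)+3D(0)\le D(u)+3\bar f .
\end{equation}
Next, take $v=-u$ in Assumption \ref{asm:spec}(ii), integrate the predictable
process $\one_{\{c<0\}}$ against both sides, and take expectations. The two
stochastic integrals have mean zero by Lemma \ref{lem:max}(ii), so
\eqref{eq:comp} gives
\[
2\,\E\int_0^T(-c)^+dV\le\E\int_0^T|u|_\alpha\,\bar g\,dV .
\]
Together with \eqref{eq:f}, this shows that
\[
2\,\E\int_0^T\langle u,f\rangle_\alpha^+\,dV
\le\E\int_0^T\big(D(u)+3\bar f+|u|_\alpha\,\bar g\big)dV,
\]
and \eqref{eq:basic} bounds the right-hand side as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
\emph{The limit.} By Lemma \ref{lem:approx}, a subsequence of $(u^n)$ converges
weakly in the Hilbert space $\bL^\alpha$ to some $v$. As $\alpha\ge\mu$, we may
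define $u=\Phi(v)\in\bS^{-\mu}$. For $n\ge j$ we have $P_ju^n=P_j\Phi(u^n)$,
and continuous affine maps are weakly continuous. Hence, along the subsequence,
\begin{equation}\label{eq:weak}
P_ju^n\rightharpoonup P_ju\quad\text{in }\bS^\alpha,\qquad\text{for every }j.
\end{equation}
This convergence holds in $\bL^\alpha$ as well, where the limit is $P_jv$. So
$u=v$ a.e., and $u=\Phi(u)$.

\emph{The estimates.} Let $\rho(w)$ be the square root of any one of
\[
\E\one_F|w_\tau|_\alpha^2,\qquad\E\int_0^T|w|_\alpha^2\,dV,\qquad
\E\sup_{t\le T}|w_t|_{\alpha-\mu}^2,\qquad\E\sup_{t\le T}|w_t|_\alpha^2 .
\]
Then $\rho$ is a continuous seminorm on $\bS^\alpha$, so it is weakly lower
semicontinuous. By \eqref{eq:weak},
\[
\rho(P_ju)\le\sup_n\rho(P_ju^n)\le\sup_n\rho(u^n),
\]
and $\rho(P_ju)\uparrow\rho(u)$ by \eqref{eq:P} and monotone convergence. Thus
$u$ inherits \eqref{eq:est1} and \eqref{eq:dom}, and also \eqref{eq:est2} under
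Assumption \ref{asm:spec}$(\alpha,\mu)$. By \eqref{eq:dom} for $u$, Lemma
\ref{lem:max}(i) applies to the \cadlag{} process $X=|P_ju|_\alpha^2$, with
$Z=N_0\xi$ and $\theta=p/2$. Letting $j\to\infty$ gives \eqref{eq:estp}.

\emph{The paths.} By \eqref{eq:estp}, $R=\sup_t|u_t|_\alpha$ is finite a.s. For
$\alpha'<\alpha$ and $x\in H^\alpha$,
\[
\sup_{t\le T}|u_t-P_ju_t|_{\alpha'}\le j^{\alpha'-\alpha}R,\qquad
\sup_{t\le T}|(u_t-P_ju_t,x)_\alpha|\le R\,|x-P_jx|_\alpha .
\]
Both bounds tend to zero, and $P_ju$ is \cadlag{} in every $H^s$. Hence $u$ is
strongly \cadlag{} in $H^{\alpha'}$ and weakly \cadlag{} in $H^\alpha$. In
particular $u\in\cW^{0,\mu}$, so $u$ is a solution.

\emph{Uniqueness.} Let $w\in\cW^{0,\mu}$ be the difference of two solutions. By
\eqref{eq:mean} with $\lambda=0$ and $\beta=L$, for every $t\le T$,
\[
\E e^{-LV_t}|P_nw_t|_0^2\le\E\int_0^te^{-LV}
\big(2\langle P_nw,\cL w\rangle_0+\|\cM w\|_0^2-L|P_nw|_0^2\big)dV .
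\]
The integrand is dominated by $N|w|_\mu^2$, and its limit as $n\to\infty$ is
non-positive a.e.\ by Assumption \ref{asm:main}$(0,\mu)$(i). So $w_t=0$ a.s.\
for each $t$, and $w=0$ by right-continuity.
\end{proof}

\subsection{Appendix}\label{sec:app}

Part (i) of the next lemma is Lenglart's inequality \cite{Le77}, in the form
that allows a random initial value (compare \cite{MS19}). Part (ii) is the
usual absorption argument. We include the standard proofs.

\begin{lemma}\label{lem:max}
Let $X\ge0$ be an adapted \cadlag{} process.
\begin{enumerate}[(i)]
\item Let $Z\ge0$ be adapted, continuous, and non-decreasing, and suppose that
$\E\one_FX_\tau\le\E\one_FZ_\tau$ for all $\tau\in\cT$ and $F\in\cF_0$. Then
for $0<\theta<1$,
\[
\E\sup_{t\le T}X_t^\theta\le\frac{2-\theta}{1-\theta}\,\E Z_T^\theta .
\]
\item Let $m$ be a locally square integrable martingale with $m_0=0$ and
$d\langle m\rangle\le X^2h^2dV$, where $\E\sup_tX_t^2$ and $\E\int_0^Th^2dV$
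are finite. Then $m$ is a martingale. If moreover $X_t^2\le\zeta+m_t$ for all
$t$ and some random variable $\zeta\ge0$, then
\[
\E\sup_{t\le T}X_t^2\le2\,\E\zeta+9\,\E\int_0^Th^2\,dV .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $r>0$, take $F=\{Z_0<r\}$ and
$\tau=T\wedge\inf\{t:X_t>r\text{ or }Z_t\ge r\}$. On $F$ we have
$Z_\tau\le Z_T\wedge r$, and the event $\{\sup_tX_t>r,\ Z_T<r\}$ is contained
in $F\cap\{X_\tau\ge r\}$. Hence
\[
\Prob\Big(\sup_{t\le T}X_t>r\Big)\le\Prob(Z_T\ge r)+r^{-1}\E[Z_T\wedge r].
\]
Integrate this against $\theta r^{\theta-1}dr$ over $(0,\infty)$.

(ii) By localization and Fatou's lemma, the pair $m^2,\langle m\rangle$
satisfies the hypothesis of (i). With $\theta=1/2$ we get
\[
\E\sup_{t\le T}|m_t|\le3\,\E\Big[\sup_{t\le T}X_t
\Big(\int_0^Th^2dV\Big)^{1/2}\Big]
\le\frac12\,\E\sup_{t\le T}X_t^2+\frac92\,\E\int_0^Th^2dV<\infty .
\]
Both assertions follow.
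\end{proof}

The second lemma is the interpolation inequality of E. Heinz \cite{He51}, which
we quote from the self-adjoint case of Theorem 1 in \cite{Ka61}.

\begin{lemma}\label{lem:heinz}
Let $\Lambda_1,\Lambda_2$ be non-negative self-adjoint operators in Hilbert
spaces $E_1,E_2$, and let $S:E_1\to E_2$ be linear with $\|S\|\le K$. Suppose
that $S$ maps the domain of $\Lambda_1$ into that of $\Lambda_2$, with
$|\Lambda_2Sx|\le K|\Lambda_1x|$. Then for $0\le\theta\le1$, $S$ maps the
domain of $\Lambda_1^\theta$ into that of $\Lambda_2^\theta$, with
$|\Lambda_2^\theta Sx|\le K|\Lambda_1^\theta x|$.
\end{lemma}

In Lemma \ref{lem:approx} it is used for fixed $(\omega,t)$, with $E_1=H^\mu$
and $\theta=\gamma/\alpha$. The pair $(S,E_2)$ is $(\cL_t,H^{-\mu})$ or
$(\cM_t,L_2(\cH_t^*,H^0))$, and both $\Lambda_1$ and $\Lambda_2$ are given by
$\Lambda^\alpha$, which acts on Hilbert--Schmidt operators by composition on
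the left.

\begin{remark}\label{rem:scale}
In \cite{LM15} the scale is introduced by a list of properties rather than by a
generator. That list makes $(\Lambda^{-s})_{s\ge0}$ a semigroup of bounded
injective self-adjoint operators in $H^0$, with $\Lambda^{-s}H^0=H^s$. They are
non-negative, as $\Lambda^{-s}=(\Lambda^{-s/2})^2$. No normalization is written
there, but one is implicit: the bound \eqref{eq:est1} at $t=0$, with a constant
independent of $\mu$, requires $\|\Lambda^{-s}\|\le c$ for some $c\ge1$ and all
$s\in[0,1]$. Then
$\|\Lambda^{-s}\|^k=\|\Lambda^{-ks}\|\le c^{ks+1}$ for all $s\ge0$ and
$k\in\mathbf N$, whence $\|\Lambda^{-s}\|\le c^s$. Replacing $\Lambda^s$ by
$c^s\Lambda^s$, which only multiplies each norm by a constant, we may take
$c=1$. Now $\Lambda^{-s}$ is non-increasing in $s$. It is the $s$-th power of
$\Lambda^{-1}$ for rational $s$, by uniqueness of non-negative roots, and hence
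for all $s$ by monotonicity. This is the setting of Section \ref{sec:not}.
\end{remark}

\end{document}
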